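\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\of}{\overline f}

\title{A short construction of a universally $L^1$ good sequence with growing gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Buczolich's theorem that the pointwise
ergodic theorem holds in $L^1$ along some sequence $(n_k)$ with
$n_{k+1}-n_k\to\infty$. Our sequence is made of Sidon sets and grows
like $k^2$. Convergence is deduced directly from Birkhoff's theorem and
one second moment estimate.
\end{abstract}

\section{Introduction}

Bourgain \cite{Bo} proved that for $n_k=k^2$ the ergodic averages
\begin{equation}\label{avg}
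\frac1K\sum_{k=1}^K f(T^{n_k}x)
\end{equation}
converge almost everywhere if $f\in L^p$ with $p>1$. Buczolich and
Mauldin \cite{BM} showed that this fails for $p=1$. A sequence $(n_k)$
for which \eqref{avg} converges almost everywhere in every dynamical
system and for every $f\in L^1$ is called universally $L^1$-good.
Rosenblatt and Wierdl \cite[Conjecture 4.1]{RW} expected that no
sequence of zero Banach density has this property. Buczolich \cite{Bu}
refuted their conjecture with a good sequence whose gaps tend to
infinity.

Other examples followed. Urban and Zienkiewicz \cite{UZ} treated
$\lfloor k^c\rfloor$ for $c$ slightly larger than $1$, and Mirek
\cite{Mi} and Krause and Sun \cite{KS} enlarged the range of $c$. Random
sequences were treated by LaVictoire \cite{La} and, at quadratic growth,
by Burstein, Catani and Krause \cite{BCK}. Each of these proofs passes
through a weak $(1,1)$ inequality, obtained by transferring estimates
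from $\Z$.

The work closest to ours is that of Christ \cite{Ch}, who uses one
algebraically defined block for each prime in a lacunary sequence. He
obtains a maximal inequality from bounds for exponential sums on
$(\Z/p\Z)^d$, which are carried over to $\Z$ with the help of cutoff
functions. LaVictoire, Parrish and Rosenblatt \cite{LPR} added an
oscillation inequality to obtain convergence, and showed that the gaps
can be made to tend to infinity.

Our aim is a proof of Buczolich's theorem in which convergence is shown
at once for every $f\in L^1$. It needs no Fourier analysis, transference
or Calder\'on--Zygmund decomposition, and no maximal or oscillation
inequality along $(n_k)$. Apart from basic measure theory and arithmetic
we quote only Birkhoff's theorem, Bertrand's postulate and the existence
of primitive roots modulo a prime.

Several ingredients are borrowed. The plan is that of Etemadi's proof of
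the strong law of large numbers \cite{Et}: truncate, estimate second
moments at a bounded number of times on each scale, and reach the other
times by positivity. The same truncation level is used in
\cite{UZ,La,Ch}, and second moments are estimated by counting
differences in \cite{UZ,La}. We arrange our blocks as Christ does, but
cut them from Ruzsa's modular Sidon sets \cite{Ru}. Terms that are too
close together are deleted, as in \cite{Bu}. Our contribution is to make
Etemadi's plan work by letting the intermediate times depend on $f$.
They are found by averaging over translations, which reduces the second
moment to a count over a complete period.

Section \ref{main} states the theorem and derives it from Lemma
\ref{block}, which concerns a single block. The sequence is defined in
Section \ref{defnk}. Section \ref{secgrid} contains the second moment
estimate, and Section \ref{secproof} the proof of Lemma \ref{block}.

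\section{Main Result}\label{main}

A dynamical system $(X,\Sigma,\mu,T)$ is a probability space with a
measure preserving map, which need not be invertible or aperiodic.
Intervals are intervals of integers, and $|A|$ is the cardinality of
$A$. For a finite set $A$ of nonnegative integers put
$$S_Af(x)=\sum_{n\in A}f(T^nx).$$
Birkhoff's theorem says that for $f\in L^1(\mu)$ the limit
$\of=\lim_{N\to\infty}\frac1NS_{[0,N)}f$ exists almost everywhere, that
$\int\of\,d\mu=\int f\,d\mu$, and that $\of=\int f\,d\mu$ almost
everywhere if $T$ is ergodic.

\begin{theorem}\label{mainth}
There is an increasing sequence $(n_k)$ of positive integers with
$n_{k+1}-n_k\to\infty$ such that, for every dynamical system and every
$f\in L^1(\mu)$,
$$\lim_{K\to\infty}\frac1K\sum_{k=1}^Kf(T^{n_k}x)=\of(x)
\quad\text{for almost every }x.$$
In particular, the limit is $\int f\,d\mu$ if $T$ is ergodic.
\end{theorem}

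For $m\ge1$ let $B_m=[4^m,4^{m+1})$, and by Bertrand's postulate fix a
prime $p_m$ with
$$2^{m+1}<p_m<2^{m+2}.$$
In Section \ref{defnk} we define a set $\Lambda\subset\bigcup_mB_m$ such
that
\begin{equation}\label{gap}
n\in\Lambda\cap B_m\quad\Longrightarrow\quad n-1,\dots,n-m\notin\Lambda .
\end{equation}
On $B_m$ this set acts like the constant weight $1/p_m$, in the
following sense.

\begin{lemma}\label{block}
In every dynamical system, if $0\le f\in L^1(\mu)$ then for almost
every $x$
$$\max_{I\subset B_m}\Big|S_{I\cap\Lambda}f(x)-\frac{|I|}{p_m}\of(x)\Big|
=o(2^m)\qquad(m\to\infty),$$
where the maximum is taken over intervals $I$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainth}]
By linearity we may assume $f\ge0$. For $N\in B_m$, $m\ge2$, put
$W(N)=\sum_{j=1}^m|B_j\cap[0,N]|/p_j$. Since
$\frac34\,2^j<|B_j|/p_j<\frac32\,2^j$, we have
\begin{equation}\label{W}
\tfrac38\,2^m<W(N)<3\cdot2^m .
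\end{equation}
Apply Lemma \ref{block} to the intervals $B_j\cap[0,N]$, $j\le m$, and
add. The errors sum to $o(2^m)$, so
$$S_{\Lambda\cap[0,N]}f(x)/W(N)\to\of(x)\quad\text{for almost every }x.$$
The case $f=1$ gives $|\Lambda\cap[0,N]|/W(N)\to1$. Thus $\Lambda$ is
infinite, and we let $(n_k)$ be its increasing enumeration. Dividing the
two limits and taking $N=n_K$ proves the convergence. The gaps tend to
infinity by \eqref{gap}.
\end{proof}

\section{Definition of $(n_k)$}\label{defnk}

Let $p$ be an odd prime, let $g$ generate the multiplicative group
$\F_p^*$, and put
$$M=p(p-1),\qquad R=\{n\in\Z:\ g^n=n\text{ in }\F_p\}.$$
The next lemma, due to Ruzsa \cite{Ru}, says that $R$ is a Sidon set
modulo $M$.

\begin{lemma}\label{sidon}
The set $R$ consists of $p-1$ residue classes modulo $M$. If
$M\nmid h$, then the integers $n$ with $n,n+h\in R$ form at most one
such class.
\end{lemma}

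\begin{proof}
By the Chinese remainder theorem, $n\mapsto(n,g^n)$ is a bijection from
$\Z/M\Z$ onto $\F_p\times\F_p^*$. Under it $R$ corresponds to the $p-1$
pairs $(y,y)$ with $y\ne0$. If $n$ corresponds to $(y,y)$ and
$n+h\in R$, then $y(g^h-1)=h$ in $\F_p$. This determines $y$ unless
$g^h=1$. In that case $(h,g^h)=(0,1)$, so $M\mid h$.
\end{proof}

Write $M_m$ and $R_m$ for $M$ and $R$ when $p=p_m$, with any choice of
$g$. Note that $4^{m+1}<M_m<4^{m+2}$, so $B_m\subset[0,M_m)$. Put
$$\Lambda_0=\bigcup_{m\ge1}(R_m\cap B_m),\qquad
\Lambda=\Lambda_0\setminus\bigcup_{m\ge1}E_m,$$
where $E_m$ is the set of those $n\in R_m\cap B_m$ which are within
distance $m$ of the preceding element of $\Lambda_0$. Then \eqref{gap}
holds. Every element of $R_m\cap B_m$ except the first has its
predecessor in $R_m$. By Lemma \ref{sidon} each distance $1,\dots,m$
occurs for at most one of these elements. Hence
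\begin{equation}\label{few}
|E_m|\le m+1 .
\end{equation}

\section{Sums over grid intervals}\label{secgrid}

In this section $p$, $M$ and $R$ are as in Lemma \ref{sidon}. For an
integer $L$ with $1\le L\le M$, an \emph{$L$-grid} is one of the $L$
families
$$\{[t,t+L):\ 0\le t<M,\ t\equiv\tau\ (\mathrm{mod}\ L)\},
\qquad \tau=0,\dots,L-1 .$$
An $L$-grid consists of at most $\lceil M/L\rceil$ disjoint intervals.
They lie in $[0,2M)$ and cover $[L,M)$.

\begin{lemma}\label{grid}
If $0\le\phi\in L^2(\mu)$ and $1\le L\le M$, then some $L$-grid $\G$
satisfies
$$\sum_{J\in\G}\Big\|S_{J\cap R}\phi-\frac1pS_J\phi\Big\|_2^2
\le2p\|\phi\|_2^2 .$$
\end{lemma}

\begin{proof}
Put $a(n)=\mathbf 1_R(n)-1/p$. Since $R$ has $p-1$ elements in each
period, for $i,j\in[0,L)$ we have
$$\sum_{t=0}^{M-1}a(t+i)a(t+j)
=|\{t\in[0,M):\ t+i,\,t+j\in R\}|-\frac{p-1}p .$$
By Lemma \ref{sidon} this is at most $p$ if $i=j$, and at most $1/p$ if
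$i\ne j$. The inner product
$\langle\phi\circ T^{t+i},\phi\circ T^{t+j}\rangle$ does not depend on
$t$, and it lies between $0$ and $\|\phi\|_2^2$. Expanding the squares
and using $L<p^2$, we get
$$\sum_{t=0}^{M-1}\Big\|\sum_{i=0}^{L-1}a(t+i)\,\phi\circ T^{t+i}\Big\|_2^2
\le\Big(Lp+\frac{L^2}p\Big)\|\phi\|_2^2\le2Lp\|\phi\|_2^2 .$$
The left side is the total, over all $L$ grids, of the sums in the
lemma. Take the grid with the smallest sum.
\end{proof}

\section{The proof of Lemma \ref{block}}\label{secproof}

\begin{proof}[Proof of Lemma \ref{block}]
Put $f_m=f\mathbf 1_{\{f\le2^m\}}$. Summing geometric series under the
integral sign gives
\begin{equation}\label{trunc}
\sum_{m\ge1}2^{-m}\|f_m\|_2^2\le2\|f\|_1,\qquad
\sum_{m\ge1}2^m\mu(f>2^m)\le2\|f\|_1 .
\end{equation}
Fix an integer $s\ge1$. For $m\ge s$ let $\G_m$ be the grid given by
Lemma \ref{grid} for $R=R_m$, $\phi=f_m$ and $L=4^{m-s}$. It has at most
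$4^{s+2}$ intervals. They cover $B_m$ and lie in
$[0,2M_m)\subset[0,4^{m+3})$. We claim that at almost every $x$,
uniformly in $J\in\G_m$,
\begin{align}
S_{J\cap R_m}f&=S_{J\cap R_m}f_m\quad\text{for all large }m,\label{a}\\
S_{J\cap R_m}f_m&=S_Jf_m/p_m+o(2^m),\label{b}\\
S_Jf_m&=|J|\of+o(4^m).\label{c}
\end{align}

The set $R_m\cap[0,2M_m)$ has fewer than $2^{m+3}$ elements. So the
points $x$ with $f(T^nx)>2^m$ for some $n$ in this set have measure at
most $2^{m+3}\mu(f>2^m)$. Now \eqref{a} follows from \eqref{trunc} and
the Borel--Cantelli lemma.

By Lemma \ref{grid} and \eqref{trunc},
$$\int\sum_{m\ge s}4^{-m}\sum_{J\in\G_m}
\Big|S_{J\cap R_m}f_m-\frac{S_Jf_m}{p_m}\Big|^2d\mu
\le8\sum_{m\ge s}2^{-m}\|f_m\|_2^2<\infty .$$
Hence the $m$th term of the integrand tends to zero almost everywhere,
which gives \eqref{b}.

Birkhoff's theorem gives
$\max_{N\le4^{m+3}}|S_{[0,N)}f-N\of|=o(4^m)$ almost everywhere. Taking
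differences, $S_Jf=|J|\of+o(4^m)$. For fixed $j$ and $m\ge j$ the same
theorem gives
$$0\le S_J(f-f_m)\le S_{[0,4^{m+3})}(f-f_j)
=4^{m+3}\big(\overline{f-f_j}+o(1)\big).$$
The nonnegative functions $\overline{f-f_j}$ decrease with $j$ and their
integrals tend to zero, so they tend to zero almost everywhere. This
proves \eqref{c}.

Together, \eqref{a}--\eqref{c} show that
\begin{equation}\label{union}
S_{U\cap R_m}f=\frac{|U|}{p_m}\of+o(2^m)
\end{equation}
uniformly for $U\in\G_m$. Since $|\G_m|\le4^{s+2}$, the same holds
uniformly for unions $U$ of members of $\G_m$. Every interval
$I\subset B_m$ lies between two such unions, $U'\subset I\subset U''$,
with $|U''|-|U'|\le2\cdot4^{m-s}$; here $U'$ may be empty. As $f\ge0$,
the sum $S_{I\cap R_m}f$ lies between $S_{U'\cap R_m}f$ and
$S_{U''\cap R_m}f$. Therefore \eqref{union} and $p_m>2^{m+1}$ give
$$\limsup_{m\to\infty}\,2^{-m}\max_{I\subset B_m}
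\Big|S_{I\cap R_m}f-\frac{|I|}{p_m}\of\Big|\le4^{-s}\of
\quad\text{almost everywhere.}$$
The left side does not depend on $s$, so it is zero almost everywhere.

It remains to replace $R_m$ by $\Lambda$. For $I\subset B_m$ this
changes the sum by at most $S_{E_m}f$. By \eqref{few},
\begin{equation}\label{del}
\int\sum_{m\ge1}2^{-m}S_{E_m}f\,d\mu
=\|f\|_1\sum_{m\ge1}2^{-m}|E_m|<\infty ,
\end{equation}
so $S_{E_m}f=o(2^m)$ almost everywhere.
\end{proof}

\begin{remark}
By \eqref{W} and $k/W(n_k)\to1$, the ratio $n_k/k^2$ stays between two
positive constants. In the definition of $E_m$ one may replace the
distance $m$ by $2^m/m^2$, since then $|E_m|\le2^m/m^2+1$ and
\eqref{del} still holds. Theorem \ref{mainth} is then obtained with
$n_{k+1}-n_k\ge ck/(\log k)^2$ for some $c>0$ and all $k\ge2$.
\end{remark}

\end{document}
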